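# Undersmoothed kriging is rate-optimal: sharp uniform error bounds on bounded domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose a Gaussian field of smoothness $\nu_0$ is predicted by kriging with a Matérn kernel of smoothness $\nu\le\nu_0$, from a design with fill distance $h$. Wang, Tuo and Wu bounded the uniform error by $h^\nu\log^{1/2}(1/h)$. We improve this by a power of $h$ whenever $\nu<\nu_0$, for arbitrary scattered designs in any dimension. The optimal rate $h^{\nu_0}\log^{1/2}(1/h)$ holds on Lipschitz domains if $\nu_0<\nu+1/2$, on $C^1$ domains if $\nu_0<\nu+d/2$, and in the interior if $\nu_0<2\nu+d$. The last two thresholds are sharp. In the interior we find the exact order of the error for every $\nu_0\ge\nu$.

## 1. Introduction

### 1.1 Setting

Let $\Omega\subset\mathbb R^d$ be the closure of a bounded Lipschitz domain. A design is a set $X\subset\Omega$ of $n$ points, with fill distance $h=\sup_{x\in\Omega}\operatorname{dist}(x,X)$. Let $Z$ be a centred stationary Gaussian field with variance one and correlation function $\Psi$. For an imposed correlation function $\Phi$, the kriging interpolant and the power function are
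$$If(x)=\mathbf r(x)^T\mathbf K^{-1}f|_X,\qquad P(x)^2=1-\mathbf r(x)^T\mathbf K^{-1}\mathbf r(x),$$
where $\mathbf r(x)=(\Phi(x-x_j))_j$ and $\mathbf K=(\Phi(x_j-x_k))_{jk}$. For compact $K\subset\Omega$ put
$$R=Z-IZ,\qquad \mathcal E(K)=\mathbb E\sup_K|R|,\qquad P_K=\sup_KP.$$

Let $0<\nu\le\nu_0$, $m=\nu+d/2$ and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. We always assume that the spectral densities satisfy

* **(A)** $p_\Phi$ is smooth, $p_\Phi\ge c\langle\xi\rangle^{-2m}$, and $|\nabla^kp_\Phi|\le C_k\langle\xi\rangle^{-2m-k}$ for all $k\ge0$;
* **(B)** $p_\Psi\le C\langle\xi\rangle^{-2\nu_0-d}$.

For lower bounds we also assume

* **(B′)** $p_\Psi\ge c\langle\xi\rangle^{-2\nu_0-d}$.

These conditions hold for Matérn kernels of any real smoothness, range and geometric anisotropy.

### 1.2 Previous results

The main theorem of Wang, Tuo and Wu [1] states that, with probability at least $1-2\exp(-u^2/(CP_\Omega^2))$,
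$$\sup_\Omega|R|\le CP_\Omega\log^{1/2}(e/P_\Omega)+u.\tag{1}$$
Here this gives the rate $h^\nu\log^{1/2}(1/h)$. From simulations, [1, §4] concludes that this rate is sharp and independent of $\nu_0$.

Tuo and Wang [2] treated the oversmoothed case $\nu>\nu_0$ and proved the lower bound $n^{-\nu_0/d}\sqrt{\log n}$. For $\nu<\nu_0$ their upper bound is still (1), which leaves a polynomial gap [2, Table 1]. To my knowledge these are the best published bounds for this problem.

More is known in neighbouring settings.

* For a periodic Matérn model on equispaced points of the circle, Petit [3, Theorem 4.3] showed that the integrated squared error has the optimal order if $\nu_0<2\nu+1$. Infinite lattices are studied in [4, 5].
* Superconvergence theory [6, 7] gives faster rates for deterministic functions under source conditions, which in general include boundary conditions.
* For surface splines of integer order $m$ and smooth targets, Johnson proved uniform order $m-d/2+1/2$ on smooth domains [8] (see also [9]), and order at most $m$ on a ball [10]. The gap between the two is discussed in [11]. Interior order $2m$ for these splines is due to Matveev and Bejancu [12, 13].

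### 1.3 New results

Define
$$\gamma(K)=\begin{cases}\nu+d&\text{if }K\cap\partial\Omega=\emptyset,\\ d/2&\text{if }K\text{ meets }\partial\Omega\text{, and }\partial\Omega\text{ is }C^1\text{ near each point of }K\cap\partial\Omega,\\ 1/2&\text{otherwise.}\end{cases}$$
Throughout, $h\le h_0$. The constants $h_0,c,C$ may depend on $\Omega,K,\Phi,\Psi$ and the stated parameters, but never on the design.

**Theorem 1.** Let $0\le\theta\le\nu_0-\nu$ and $\theta<\gamma(K)$. For every design,
$$\operatorname{sd}R(x)\le Ch^\theta P(x)\quad(x\in K),\qquad \mathcal E(K)\le Ch^{\nu+\theta}\log^{1/2}(1/h).\tag{2}$$
For every $u>0$, with probability at least $1-\exp(-u^2/(Ch^{2\theta}P_K^2))$,
$$\sup_K|R|\le Ch^\theta P_K\log^{1/2}(e/P_K)+u.\tag{3}$$

Thus both the bound (1) and its deviation scale improve by the factor $h^\theta$. No separation of the design points is needed.

**Theorem 2 (exact rates).** Assume (B′), let $K$ have nonempty interior, and consider designs with $h\le C_0n^{-1/d}$.

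1. If $\nu_0<\nu+\gamma(K)$, then $\mathcal E(K)\asymp n^{-\nu_0/d}\sqrt{\log n}$.
2. If $K\cap\partial\Omega=\emptyset$ and $\nu_0=2\nu+d$, then $\mathcal E(K)\asymp n^{-(2\nu+d)/d}\log n$.
3. If $K\cap\partial\Omega=\emptyset$ and $\nu_0>2\nu+d$, then $\mathcal E(K)\asymp n^{-(2\nu+d)/d}$.

**Theorem 3 (boundary saturation).** Assume (B′). The grids
$$X_\varepsilon=\{z\in\varepsilon\mathbb Z^d:\operatorname{dist}(z,\mathbb R^d\setminus\Omega)>\varepsilon\}$$
have $h\asymp\varepsilon\asymp n^{-1/d}$ and satisfy $\mathcal E(\Omega)\ge ch^{\nu+d/2}$. Hence, if $\partial\Omega$ is $C^1$, the supremum of $\mathcal E(\Omega)$ over designs with fill distance at most $h$ is
$$h^{\min(\nu_0,\ \nu+d/2)+o(1)}.$$

In particular, the rate in (1) is never sharp when $\nu<\nu_0$. In the experiment of [1] with $\Omega=[0,1]^2$, $\nu_0=5$ and $\nu=3.5$, the asymptotic exponent is not $3.5$. It is at least $4$ on the square, at least $4.5$ away from the corners, and $5$ in the interior.

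Taking $p_\Psi\propto\langle\xi\rangle^{-2m-2\theta}$ in (2) and applying Cauchy–Schwarz also gives a deterministic result with no boundary conditions:
$$\sup_K|f-If|\le Ch^{\nu+\theta}\|f\|_{H^{m+\theta}(\mathbb R^d)},\qquad 0\le\theta<\gamma(K).$$
On $C^1$ domains, smooth functions are therefore interpolated with every uniform order below $m$. The proof of Theorem 3 shows that order $m$ cannot be exceeded. This closes the Matérn analogue of Johnson's gap.

**What is not proved.** For domains with corners and $d\ge2$, the saturation exponent is only located in $[\nu+1/2,\nu+d/2]$. I do not remove the $o(1)$ in Theorem 3 when $\nu_0\ge\nu+d/2$. Condition (A) is stronger than the kernel assumptions in [1, 2]. The boundary constants come from compactness and are not explicit.

**Method.** The interpolation error solves an elliptic, generally nonlocal, equation away from the design. We study it on all scales above $h$. Energy decay arguments for interpolation appear in [12, 14]. The blow-up and Liouville scheme is borrowed from elliptic regularity theory [15, 16], and the translation argument in Lemma 8 follows the idea of Nirenberg and Savaré [17].

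## 2. Reduction to a deterministic estimate

Write $H^t=H^t(\mathbb R^d)$, $\hat u(\xi)=\int u(y)e^{-i\xi\cdot y}dy$, $\ell=1/\hat\Phi$, and let $L=\ell(D)$ be the Fourier multiplier with symbol $\ell$. The form $(u,v)_\Phi=\langle Lu,v\rangle$ is an equivalent inner product on $H^m$, with reproducing kernel $\Phi(x-y)$. Also $H^m\subset C^\alpha$ for $\alpha=\min(\nu,1)/2$.

The map $Qf=f-If$ is the orthogonal projection onto $V=\{v\in H^m:v|_X=0\}$. Hence $u=Qf$ satisfies
$$\|u\|_\Phi\le\|f\|_\Phi,\qquad \langle Lu,v\rangle=\langle Lf,v\rangle\quad(v\in V).\tag{4}$$
We use the classical power function bounds [18; 19, Ch. 11]:
$$|v(x)|\le P(x)\|v\|_\Phi\quad(v\in V),\qquad P_\Omega\le Ch^\nu.\tag{5}$$

**Proposition 4.** Let $x\in K$ and $f\in H^m$.

(a) If $K\cap\partial\Omega=\emptyset$, then $|Qf(x)|\le Ch^{\nu+d}P(x)\,(\|f\|_\Phi+\|Lf\|_\infty)$.

(b) Let $0<\theta<\gamma(K)$; if $K\cap\partial\Omega=\emptyset$, also allow $\theta=\gamma(K)$. If $\hat f$ is supported in $\{|\xi|\le T\}$ with $T\ge1$, then
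$$|Qf(x)|\le C\min(1,hT)^\theta P(x)\|f\|_\Phi.$$

The proposition is proved in Sections 3–5. We first deduce the upper bounds, using the Dudley and Borell–TIS inequalities [20, Theorems 1.3.3 and 2.1.1].

**Proof of Theorem 1.** Let $E_x(\xi)$ be the interpolation error at $x$ for the function $y\mapsto e^{i\xi\cdot y}$. Then
$$Qf(x)=(2\pi)^{-d}\!\int\hat fE_x,\qquad P(x)^2=\int|E_x|^2p_\Phi,\qquad \operatorname{Var}R(x)=\int|E_x|^2p_\Psi.\tag{6}$$
By (A) and (B), $p_\Psi\le C\langle\xi\rangle^{-2\theta}p_\Phi$. This gives the pointwise bound in (2) if $\theta=0$.

Otherwise choose $\theta'\in(\theta,\gamma(K))$. Proposition 4(b), applied to $\hat f=p_\Phi\overline{E_x}1_{|\xi|\le T}$, gives
$$\int_{|\xi|\le T}|E_x|^2p_\Phi\le C\min(1,hT)^{2\theta'}P(x)^2.$$
Summing over dyadic shells,
$$\operatorname{Var}R(x)\le CP(x)^2\sum_{k\ge0}2^{-2k\theta}\min(1,2^kh)^{2\theta'}.\tag{7}$$
The sum is $O(h^{2\theta})$, which proves the pointwise bound.

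Since $p_\Psi\le Cp_\Phi$ and $Q$ is a contraction,
$$\operatorname{sd}(R(x)-R(x'))\le C\|Q(\Phi(\cdot-x)-\Phi(\cdot-x'))\|_\Phi\le C|x-x'|^\alpha.$$
So $K$ is covered by at most $(2+C/t)^{C}$ balls of radius $t$ in the canonical metric of $R$. If $\sup_K\operatorname{sd}R\le\delta$, Dudley's inequality gives
$$\mathcal E(K)\le\delta+C\int_0^{\delta}\sqrt{\log(2+C/t)}\,dt\le C\delta\log^{1/2}(2+1/\delta).\tag{8}$$
Taking $\delta=Ch^{\nu+\theta}$ completes (2). For (3), take $\delta=Ch^\theta P_K$. By (5), $\log(2+1/\delta)\le C\log(e/P_K)$. The Borell–TIS inequality $\mathbb P(\sup_K|R|>\mathcal E(K)+u)\le e^{-u^2/(2\delta^2)}$ now gives (3). ∎

**Upper bounds in Theorem 2.** Part 1 is Theorem 1 with $\theta=\nu_0-\nu$.

In part 2, (7) holds with $\theta=\theta'=\nu+d$. It gives $\sup_K\operatorname{sd}R\le Ch^{2m}\log^{1/2}(1/h)$, and (8) applies.

In part 3, choose a noninteger $t\in(2m,\nu_0)$ and $\zeta\in C_c^\infty$ equal to $1$ on $\Omega$. Put $f=\zeta Z$. By (B) and Kolmogorov's criterion, $\mathbb E\|f\|_{C^t}<\infty$. Since $f$ has fixed compact support, $\|f\|_\Phi\le C\|f\|_{C^t}$. Also $\|Lf\|_\infty\le C\|f\|_{C^t}$, because the Littlewood–Paley block of $Lf$ at frequency $2^k$ is bounded by $C2^{k(2m-t)}\|f\|_{C^t}$. As $R=Qf$ on $\Omega$, Proposition 4(a) and (5) give $\mathcal E(K)\le Ch^{2m}$. ∎

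## 3. Local estimates

Let $B_r$ be the open ball of radius $r$ about $0$. Fix a radial $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$. We measure $u$ at scale $r$ by
$$N(u,r)=\|\chi\,u(r\,\cdot)\|_{H^m}.$$
By Sobolev embedding, $\sup_{B_r}|u|\le CN(u,r)$.

In proving Proposition 4 we translate so that $x=0$. If $u\in V$, then $\chi(\cdot/r)u\in V$. So (5) and scaling give
$$|u(0)|\le CP(0)\,r^{-\nu}N(u,r)\qquad(0<r\le1).\tag{9}$$

**Lemma 5.** If $0\in\Omega$, $u\in V$ and $r\ge h$, then $N(u,r)\le Cr^\nu\|u\|_\Phi$.

*Proof.* Let $\|u\|_\Phi=1$ and $w=u(r\,\cdot)$. Then $\|w\|_2\le Cr^{-d/2}$ and $\||\xi|^m\hat w\|_2\le Cr^\nu$. This settles all $r$ above a fixed constant.

For smaller $r$, the interior cone condition gives a ball $B'\subset B_1$ of fixed radius with $rB'\subset\Omega$. By (5), $|w|\le Cr^\nu$ on $B'$. Write $w=w_1+w_2$ with $\hat w_1=\hat w1_{|\xi|>1}$, and let $k=\lceil m\rceil$. Then
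$$\|w_1\|_{H^m}+\|\nabla^kw_2\|_\infty\le Cr^\nu.$$
The Taylor polynomial of $w_2$ at $0$ of degree $k-1$ is therefore $O(r^\nu)$ on $B'$, so its coefficients are $O(r^\nu)$. Thus $\|w_2\|_{C^k(B_2)}\le Cr^\nu$, and the lemma follows. ∎

Call a real, even, continuous symbol $a$ *admissible* if, for some $\kappa\in[0,1]$, it is smooth where $\kappa+|\xi|>0$ and satisfies there
$$a\ge c(\kappa+|\xi|)^{2m},\qquad|\nabla^ka|\le C_k(\kappa+|\xi|)^{2m-k}\quad(k\ge0).$$
By (A), we can fix these constants so that $\ell_r(\xi)=r^{2m}\ell(\xi/r)$ is admissible with $\kappa=r$ for all $r\in(0,1]$. Note that
$$\ell_r(D)[u(r\,\cdot)]=r^{2m}(Lu)(r\,\cdot).$$

Write $\xi=(\xi',\xi_d)$, and let $H^{t,k}$ be the space with norm $\|\langle\xi\rangle^t\langle\xi'\rangle^k\hat u\|_2$.

**Lemma 6.** The following hold uniformly over admissible $A=a(D)$.

(i) Away from $0$, the convolution kernel of $A$ is smooth, and its derivatives of order $j\ge0$ are bounded by $C_j|y|^{-d-2m-j}$.

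(ii) For $\zeta\in C_c^\infty$ and $k\ge0$, the commutator $[A,\zeta]$ is bounded from $H^{m,k}$ to $H^{1-m,k}$.

*Proof.* (i) Split $a$ smoothly into pieces supported where $\kappa+|\xi|\asymp\lambda$, with $\lambda$ dyadic. By integration by parts, each piece contributes at most $C\lambda^{d+2m+j}(1+\lambda|y|)^{-M}$, for any $M$. Sum over $\lambda$.

(ii) On the Fourier side the commutator has kernel $(2\pi)^{-d}\hat\zeta(\xi-\eta)(a(\xi)-a(\eta))$. Since $2m>1$,
$$|a(\xi)-a(\eta)|\le C|\xi-\eta|(\langle\xi\rangle+\langle\eta\rangle)^{2m-1}.$$
Now use Peetre's inequality $\langle\xi\rangle^t\le C\langle\eta\rangle^t\langle\xi-\eta\rangle^{|t|}$, the rapid decay of $\hat\zeta$, and Young's inequality. ∎

**Lemma 7 (a Caccioppoli inequality).** Let $A$ be admissible, $w\in H^m$ and $F\in L^\infty$, with $\langle Aw,\chi^2w\rangle=\int F\chi^2w$. Put $S=\|F\|_\infty+\sum_{k\ge1}2^{-2mk}N(w,2^k)$. Then
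$$N(w,1)^{2m+1}\le C\|\chi w\|_\infty S^{2m}.$$

*Proof.* Let $v=\chi w$ and $\zeta=\chi(\cdot/4)$. Then
$$Av=\chi Aw+[A,\chi](\zeta w)-\chi A((1-\zeta)w).$$
Pair this with $v$ and use Lemma 6:
$$\langle Av,v\rangle\le\|F\|_\infty\|v\|_1+CN(w,4)\|v\|_{H^{m-1}}+C\|v\|_1\int_{|y|\ge4}\frac{|w(y)|}{|y|^{d+2m}}dy\le CS\|v\|_{H^{m-1/2}}.$$
Also $\|v\|_2^2\le CN(w,2)\|v\|_2\le CS\|v\|_{H^{m-1/2}}$. Since $1+a\asymp\langle\xi\rangle^{2m}$, adding these bounds and interpolating gives
$$\|v\|_{H^m}^2\le CS\,\|v\|_{H^m}^{1-1/(2m)}\|v\|_2^{1/(2m)}.$$
Finally, $\|v\|_2\le C\|v\|_\infty$. ∎

## 4. Proof of Proposition 4 in the interior

Let $u=Qf$ and $r_0=\min(1,\operatorname{dist}(K,\partial\Omega)/2)$, and take $h_0\le r_0$. Put
$$b(r)=r^{-2m}N(u,r),\qquad S(r)=\|Lf\|_\infty+\sum_{k\ge1}b(2^kr).$$
By Lemma 5, $S(r_0)\le C(\|Lf\|_\infty+\|f\|_\Phi)$.

Let $h\le r\le r_0$ and $w=u(r\,\cdot)$. Every point of $B_2$ is within $h/r$ of a zero of $\chi w$. Since $H^m\subset C^\alpha$,
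$$\|\chi w\|_\infty\le C(h/r)^\alpha N(u,r).$$
By (4), Lemma 7 applies with $A=\ell_r(D)$ and $F=r^{2m}(Lf)(r\,\cdot)$. It yields
$$b(r)\le C(h/r)^{\alpha/(2m)}S(r),\qquad S(r/2)=S(r)+b(r)\le\bigl(1+C(h/r)^{\alpha/(2m)}\bigr)S(r).$$

Iterate over $r=r_0,r_0/2,\dots$ down to $r_*\in[h,2h)$. The product of the factors is bounded, because the terms $(h/r)^{\alpha/(2m)}$ form a geometric sequence bounded by $1$. Hence $b(r_*)\le CS(r_0)$. Since $2m-\nu=\nu+d$, inequality (9) at $r=r_*$ proves (a).

For $f$ as in (b), Cauchy–Schwarz gives
$$\|Lf\|_\infty\le CT^{2m-\nu}\|f\|_\Phi.\tag{10}$$
So when $K\cap\partial\Omega=\emptyset$, part (b) follows from (a) if $hT\le1$, and from (5) if $hT>1$. ∎

## 5. Proof of Proposition 4 at the boundary

### 5.1 A Liouville theorem

For admissible $A$ and $\psi\in C_c^\infty$, Lemma 6(i) gives $|A\psi(y)|\le C_\psi\langle y\rangle^{-d-2m}$. So if $|w|\le C\langle y\rangle^\beta$ with $\beta<2m$, the formula $\langle Aw,\psi\rangle=\int wA\psi$ defines a distribution.

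**Lemma 8.** Let $A$ be admissible with $\kappa=0$. Let $G=\{y_d>\varphi(y')\}$, where $\varphi$ is Lipschitz and $\varphi(0)\ge0$. Suppose $w\in H^m_{\rm loc}$ vanishes outside $G$, satisfies $Aw=0$ in $G$, and
$$N(w,t)\le2t^\beta\qquad(t\ge1).$$
If $0<\beta<\nu+1/2$, or if $\varphi$ is affine and $0<\beta<m$, then $w=0$.

*Proof.* In the affine case, rotate so that $\varphi$ is constant. Give $H^m$ the equivalent inner product $(u,v)_*=\langle(1+A)u,v\rangle$. Let $\Pi$ be the orthogonal projection onto
$$H_G=\{v\in H^m:v=0\text{ outside }G\}.$$
The space $C_c^\infty(G)$ is dense in $H_G$: translate in the direction $e_d$, cut off, and mollify. Fix $0<s<1/2$.

*Step 1: $\Pi$ maps $H^{m+1}$ boundedly into $H^{m+s}$.* Let $g\in H^{m+1}$ and $v=\Pi g$. For every unit vector $\omega$ close enough to $e_d$ and every $t>0$, the translate $v_t=v(\cdot-t\omega)$ lies in $H_G$. It has the same norm as $v$, so
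$$\|v-v_t\|_*^2=2(v-v_t,v)_*=2(v-v_t,g)_*.$$
By Plancherel's theorem,
$$\int|1-e^{-it\omega\cdot\xi}|^2|\hat v|^2(1+a)\le2\int|1-e^{-it\omega\cdot\xi}|\,|\hat v||\hat g|(1+a).$$
Integrate against $t^{-1-2s}dt$ over $(0,\infty)$. Because $2s<1$, for both $q=1$ and $q=2$ we have $\int_0^\infty|1-e^{-it\lambda}|^qt^{-1-2s}dt=c_{q,s}|\lambda|^{2s}$ with $0<c_{q,s}<\infty$. Therefore
$$\int|\omega\cdot\xi|^{2s}\langle\xi\rangle^{2m}|\hat v|^2\le C\|v\|_{H^m}\|g\|_{H^{m+1}}\le C\|g\|^2_{H^{m+1}}.$$
Summing over $d$ linearly independent choices of $\omega$ proves the claim.

If $\varphi$ is constant, $\Pi$ commutes with translations in $y'$, and hence with the multipliers $\langle\xi'\rangle^k$. Since $H^{m+1,k}\subset H^{m,k+1}$, in that case
$$\Pi:H^{m+1,k}\to H^{m+s,k}\cap H^{m,k+1}\quad\text{is bounded for every }k\ge0.\tag{11}$$

*Step 2: localisation.* Let $\zeta,\zeta_1\in C_c^\infty$, with $\zeta_1=1$ near $\operatorname{supp}\zeta$. In $G$ we have $(1+A)(\zeta w)=F$, where
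$$F=\zeta w+[A,\zeta](\zeta_1w)-\zeta A((1-\zeta_1)w).$$
As $\zeta w\in H_G$, this means $\zeta w=\Pi(1+A)^{-1}F$.

The last term of $F$ is smooth and compactly supported. All its derivatives are bounded, by Lemma 6(i) and the growth assumption. So by Lemma 6(ii), $\zeta_1w\in H^{m,k}$ implies $F\in H^{1-m,k}$, that is, $(1+A)^{-1}F\in H^{m+1,k}$.

With $k=0$, Step 1 gives $\|\chi w\|_{H^{m+s}}\le C$. If $\varphi$ is constant, applying (11) for $k=0,\dots,d$ with nested cutoffs gives $\|\chi w\|_{H^{m+s,d}}\le C$. These constants depend only on $d,m,s,\beta$, the Lipschitz constant of $\varphi$, and the admissibility constants.

*Step 3: rescaling.* By Cauchy–Schwarz,
$$\int\langle\xi\rangle^{\beta'}|\widehat{\chi w}|\le C$$
for $\beta'<\nu+s$ in general, and for $\beta'<m+s-1/2$ if $\varphi$ is constant. Taking $s$ close to $1/2$, we can choose such a $\beta'$ that is noninteger and larger than $\beta$. Then $\|\chi w\|_{C^{\beta'}}\le C$.

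The function $w$ vanishes on an open cone with vertex $0$, so its Taylor polynomial at $0$ is zero. Hence $|w(y)|\le C|y|^{\beta'}$ on $B_1$.

For $t\ge1$, the function $t^{-\beta}w(t\,\cdot)$ satisfies the same hypotheses with the same constants, for the domain $G/t$ and the symbol $t^{2m}a(\xi/t)$. Thus $|w(y)|\le Ct^{\beta-\beta'}|y|^{\beta'}$ for $|y|<t$. Let $t\to\infty$. ∎

### 5.2 The blow-up argument

Suppose $K$ meets $\partial\Omega$. Let $0<\theta<\gamma(K)$ and $\beta=\nu+\theta$, so that $\beta<m$.

**Claim.** There is $\Lambda\ge1$ with the following property. For all designs, all $x\in K$, and all $T,f$ as in (b) with $\|f\|_\Phi=1$, the function $u=(Qf)(x+\cdot)$ satisfies
$$N(u,r)\le\Lambda T^\theta r^\beta\qquad(r\ge\Lambda h).$$

For $h\le1/\Lambda$, the claim and (9) with $r=\Lambda h$ give $|Qf(x)|\le C(hT)^\theta P(x)$. Together with (5), this proves (b).

*Proof of the claim.* Suppose it fails for each $\Lambda=j\in\mathbb N$, with data $X_j,h_j,x_j,T_j,f_j,u_j$. Then
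$$M_j:=\sup_{r\ge jh_j}r^{-\beta}N(u_j,r)>jT_j^\theta.$$
By Lemma 5, $r^{-\beta}N(u_j,r)\le Cr^{-\theta}$, so $M_j$ is finite. Choose $r_j\ge jh_j$ with $r_j^{-\beta}N(u_j,r_j)\ge M_j/2$. The same bound gives $(r_jT_j)^\theta\le C/j$. Hence
$$r_jT_j\to0,\qquad r_j\to0,\qquad h_j/r_j\to0.$$

Put $w_j=u_j(r_j\,\cdot)/N(u_j,r_j)$ and $A_j=\ell_{r_j}(D)$. Then
$$N(w_j,1)=1,\qquad N(w_j,t)\le2t^\beta\quad(t\ge1).\tag{12}$$
The function $w_j$ vanishes on $Y_j=(X_j-x_j)/r_j$. By (4), $\langle A_jw_j,v\rangle=\int F_jv$ for all $v\in H^m$ vanishing on $Y_j$, where
$$F_j=\frac{r_j^{2m}(Lf_j)(x_j+r_j\,\cdot)}{N(u_j,r_j)}.$$
By (10), $\|F_j\|_\infty\le C(r_jT_j)^{2m-\beta}\to0$.

Using (12) and the Arzelà–Ascoli theorem, pass to a subsequence along which:

* $w_j\to w$ locally uniformly and weakly in $H^m_{\rm loc}$, so that $N(w,t)\le2t^\beta$ for $t\ge1$;
* $\ell_{r_j}\to a$ in $C^\infty_{\rm loc}(\mathbb R^d\setminus\{0\})$, where $a$ is admissible with $\kappa=0$;
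* $x_j\to x_\infty\in K$.

Lemma 7 and (12) give $\|\chi w_j\|_\infty\ge c$. **Therefore $w\ne0$.**

Every point of $\Omega_j=(\Omega-x_j)/r_j$ is within $1/j$ of $Y_j$. So $w(y)=0$ whenever $y\in\Omega_j$ for infinitely many $j$. If $x_\infty$ were an interior point of $\Omega$, this would force $w=0$. Hence $x_\infty\in\partial\Omega$.

After a rotation, $\Omega$ is given near $x_\infty$ by $y_d\le\varphi_0(y')$, with $\varphi_0$ Lipschitz. If $\gamma(K)=d/2$, we take $\varphi_0$ of class $C^1$. On each bounded set and for large $j$, the set $\Omega_j$ is given by
$$y_d\le\varphi_j(y'):=\frac{\varphi_0(x_j'+r_jy')-x_{j,d}}{r_j}.$$
The $\varphi_j$ are uniformly Lipschitz and $\varphi_j(0)\ge0$. The sequence $\varphi_j(0)$ is bounded, since otherwise again $w=0$. Along a further subsequence, $\varphi_j\to\varphi$ locally uniformly. The limit is Lipschitz, has $\varphi(0)\ge0$, and is affine if $\varphi_0$ is $C^1$. By continuity, $w$ vanishes outside $G=\{y_d>\varphi(y')\}$.

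Let $\psi\in C_c^\infty(G)$. For large $j$ it vanishes on $Y_j$, so $\int w_jA_j\psi=\int F_j\psi\to0$. We have $A_j\psi\to a(D)\psi$ pointwise and $|w_jA_j\psi|\le C\langle y\rangle^{\beta-d-2m}$. Dominated convergence gives $a(D)w=0$ in $G$. Lemma 8 now gives $w=0$, a contradiction. ∎

This completes the proof of Proposition 4, and with it all the upper bounds.

## 6. Lower bounds

Assume (B′) and put $m_0=\nu_0+d/2$. By the spectral representation (6) and Cauchy–Schwarz, every nonzero $f\in H^{m_0}$ satisfies
$$\operatorname{sd}R(x)\ge\frac{c|Qf(x)|}{\|f\|_{H^{m_0}}},\qquad \operatorname{sd}(R(x)-R(y))\ge\frac{c|Qf(x)-Qf(y)|}{\|f\|_{H^{m_0}}}.\tag{13}$$
We use Sudakov's inequality in this form: if $K$ contains $M\ge2$ points whose pairwise increments of $R$ have standard deviation at least $\delta$, then $\mathcal E(K)\ge c\delta\sqrt{\log M}$.

If $\varepsilon\le1$ and the points $z_i$ are at least $4\varepsilon$ apart, the bumps $\chi_i=\chi((\cdot-z_i)/\varepsilon)$ satisfy
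$$\Bigl\|\sum a_i\chi_i\Bigr\|_{H^t}^2\le C_t\,\varepsilon^{d-2t}\sum a_i^2\qquad(t\ge0).\tag{14}$$
For integer $t$ this follows from the disjoint supports, and for other $t$ by interpolation.

**Empty cells.** Suppose a cube of side $\rho\le1$ has at most $q$ design points in its interior, where $q\ge1$. Divide it into $\lceil(2q)^{1/d}\rceil^d$ equal cells. At least $q$ cells have no design point in their interior. Centred in these cells are bumps $\chi_i\in V$ as in (14), with $\varepsilon\asymp\rho q^{-1/d}$.

### 6.1 Theorem 2

Fix a cube $D_0\subset K$ of side at most $1$.

**Part 1.** Apply the empty-cell construction to $D_0$ with $q=n$. Since $Q\chi_i=\chi_i$, (13) and (14) give
$$\operatorname{sd}(R(z_i)-R(z_k))\ge cn^{-\nu_0/d}\qquad(i\ne k).$$
Sudakov's inequality gives $\mathcal E(K)\ge cn^{-\nu_0/d}\sqrt{\log n}$. This is the lower bound of [2], localised to $K$. The argument works for every $\nu_0$ and every linear predictor.

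**Part 3.** Fix a smooth $\psi$ with $0\le\psi\le1$, supported in the open unit cube and equal to $1$ on the concentric cube of half the side. For a cube $D\subset D_0$ of side $\rho$, let $\psi_D$ be the rescaled copy of $\psi$ on $D$. Put $f_D=L^{-1}\psi_D$, a Schwartz function.

Suppose $D$ has at most $q$ design points in its interior. Let $v\in V$ be the sum of the empty-cell bumps of the concentric half cube. Then $(f_D,v)_\Phi=\int\psi_Dv\ge c|D|$, and $\|v\|_\Phi^2\le C|D|\varepsilon^{-2m}$ by (14). Therefore
$$\int\psi_D\,Qf_D=\|Qf_D\|_\Phi^2\ge\frac{(f_D,v)_\Phi^2}{\|v\|_\Phi^2}\ge c|D|\,(\rho q^{-1/d})^{2m}.\tag{15}$$
With $D=D_0$ and $q=n$, this gives $\sup_K|Qf_{D_0}|\ge cn^{-2m/d}$. Since $f_{D_0}$ is fixed, (13) proves part 3.

**Part 2.** Here $m_0=2m+d/2$. Put $\eta=n^{-2m/d}$ and $J=\lfloor d^{-1}\log_2n\rfloor$. Consider the dyadic subcubes of $D_0$ of generations $j$ with $J/2\le j\le J$.

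Apply Proposition 4(a) to $\sum\pm f_D$, summed over one generation with arbitrary signs. The function $\sum\pm\psi_D$ is bounded by $1$ and supported in $D_0$, and $h\le C_0n^{-1/d}$. Hence
$$\sum_{D\text{ of generation }j}|Qf_D(x)|\le C\eta\qquad(x\in K).\tag{16}$$

At least half the cubes of generation $j$ have at most $2n2^{-jd}$ design points in their interior. For these, (15) shows that the mean of $|Qf_D|$ over $D$ is at least $c\eta$. With (16), it follows that $|Qf_D|\ge2c_1\eta$ on a fixed fraction of $D$, for some constant $c_1>0$.

Call $j$ *good for* $y$ if the cube $D$ of generation $j$ containing $y$ has $|Qf_D(y)|\ge2c_1\eta$. Each $j$ is good on a set of measure at least $c$. So there is a set $D_*\subset D_0$ of measure at least $c$, each point of which has at least $cJ$ good generations.

For $x\in K$, let $U_x$ be the union of the cubes $D$, over all our generations, with $|Qf_D(x)|>c_1\eta$. By (16) there are boundedly many in each generation, so $|U_x|\le C2^{-dJ/2}$. We can therefore choose successively $y_1,\dots,y_M\in D_*$, with $M\ge c2^{dJ/2}$, such that $y_k\notin U_{y_i}$ for $i<k$.

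Fix $i<k$. For each generation that is good for $y_k$, the cube $D\ni y_k$ satisfies $|Qf_D(y_k)-Qf_D(y_i)|\ge c_1\eta$. So a signed sum $f=\sum\pm f_D$ over these cubes has
$$Qf(y_k)-Qf(y_i)\ge c\eta J.$$
For cubes $D,D'$ of generations $j\le j'$,
$$|(\psi_D,\psi_{D'})_{H^{d/2}}|\le C\|\hat\psi_{D'}\|_\infty\int\langle\xi\rangle^d|\hat\psi_D|\le C2^{-(j'-j)d}.$$
Our sum has at most one cube per generation, so $\|f\|^2_{H^{m_0}}\le C\|\sum\pm\psi_D\|^2_{H^{d/2}}\le CJ$. By (13), $\operatorname{sd}(R(y_k)-R(y_i))\ge c\eta\sqrt J$. Sudakov's inequality gives
$$\mathcal E(K)\ge c\eta\sqrt{J\log M}\ge c\eta\log n.\qquad∎$$

### 6.2 Theorem 3

Let $X=X_\varepsilon$. The relations $h\asymp\varepsilon\asymp n^{-1/d}$ follow from the interior cone condition and the lattice spacing. Fix $f\in C_c^\infty$ with $f(y)=e^{y_d}$ on $\Omega$. For a finite set $Y\subset\Omega$, let $I_Y$ denote interpolation on $Y$, and put
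$$\Gamma(Y)=\|I_Yf\|_\Phi^2=(f|_Y)^T\mathbf K_Y^{-1}(f|_Y).$$
This quantity increases with $Y$. In particular, $\Gamma(X)\ge\min_\Omega f^2>0$.

Take $Y=X+\varepsilon e_d\subset\Omega$ and $W=X\cup Y$. The translation leaves the kernel matrix unchanged and multiplies the data by $e^\varepsilon$. So $\Gamma(Y)=e^{2\varepsilon}\Gamma(X)$, and by Pythagoras
$$\|I_Wf-I_Xf\|_\Phi^2=\Gamma(W)-\Gamma(X)\ge(e^{2\varepsilon}-1)\Gamma(X)\ge c\varepsilon.$$

On the other hand, $I_Wf-I_Xf$ is the minimum norm interpolant on $W$ of $Qf=f-I_Xf$. Another interpolant is
$$\sum_{z\in Y\setminus X}Qf(z)\,\chi(4(\cdot-z)/\varepsilon).$$
The points of $Y\setminus X$ are lattice points within $\varepsilon$ of the Lipschitz boundary, so there are at most $C\varepsilon^{1-d}$ of them. By (14),
$$c\varepsilon\le C\varepsilon^{d-2m}\,\varepsilon^{1-d}\sup_\Omega|Qf|^2.$$
Thus $\sup_\Omega|Qf|\ge c\varepsilon^m$, and (13) gives $\mathcal E(\Omega)\ge ch^m$.

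The last assertion of Theorem 3 follows from this bound, the lower bound in Part 1 above, and Theorem 1. ∎
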